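\documentclass{article}
\usepackage{amssymb,amsthm,amsmath,stmaryrd,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}{\emph{Remark}}
\newtheorem{example}{\emph{Example}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\Dup}{\textsc{Dup}}
\newcommand{\Comm}{\textsc{Comm}}
\newcommand{\Prop}{\textsc{Prop}}
\newcommand{\LKH}{\mathbf{LK}_H}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Termination of cut-elimination in Herbrand nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herbrand nets are proof nets for prenex classical logic. McKinley proved
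that their cut-reduction, which always duplicates the smallest possible
subnet, is weakly normalizing, and conjectured that it is strongly
normalizing. We refute the conjecture. There is a net with four cuts, each
on a formula with one quantifier, that has an infinite reduction. There is
also a net with a single cut that has an infinite reduction in which no cut
is ever copied, and whose normal forms give infinitely many different
Herbrand disjunctions. We then show that the fault lies in the choice of
subnet: there is a computable choice, depending only on the net, for which
the elimination of quantified cuts is strongly normalizing.
\end{abstract}

\section{Introduction}

A classical proof of $\exists v.P$, with $P$ quantifier-free, need not
exhibit a witness. By Herbrand's theorem it does yield a finite set of
terms, at least one of which is a witness, and cut-elimination is the
standard way to compute such a set. Two orders of reduction can lead from
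one proof to two different sets. We may accept this and read the proof as a
nondeterministic program, but we would then like every run of the program
to stop. By K\"onig's lemma, the proof would have only finitely many
outputs.

In the sequent calculus a run need not stop if cuts may pass one another
freely, and strongly normalizing systems restrict these permutations
\cite{DJS,UB}. Proof nets instead identify derivations that differ by
permutations. McKinley's \emph{Herbrand nets} \cite{McK} do this for prenex
classical logic, by adding cuts to Miller's expansion-tree proofs
\cite{Mil}. Since a net has no subderivations, a rule that duplicates must
say which part of the net it copies. McKinley's \emph{minimal reduction}
copies the smallest admissible part, the \emph{kingdom} of the universal
side of the cut. His main theorem is that minimal reduction is weakly
normalizing. He also shows that it is not confluent, and that copying the
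largest admissible part can diverge. He closes with the conjecture that
minimal reduction is strongly normalizing.

We disprove this conjecture, and prove strong normalization for another
choice of the part to be copied.
\begin{itemize}
\item The conjecture already fails for cuts with one quantifier
  (Theorem~\ref{thm:rankone}). It does not help to insist that each cut be
  split into all its witnesses at once, and that these be communicated
  immediately.
\item It fails for a net with one cut, even if we only ever reduce cuts
  whose kingdom contains no other cut (Theorem~\ref{thm:innermost}). This
  net proves a formula $\exists v.P$, and its normal forms contain
  witnesses of unbounded depth (Corollary~\ref{cor:infinite}).
\item From a net alone one can compute subnets, which we call
  \emph{optimal boxes}, such that if these are copied in place of kingdoms,
  then quantified cuts may be reduced in any order and the process always
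  stops (Theorem~\ref{thm:sn}). As in McKinley's procedure, the
  quantifier-free cuts are removed last. The first counterexample obeys
  this restriction too, so the two results differ only in the subnet copied.
\end{itemize}

Both counterexamples use the fact that a kingdom is recomputed at each step.
Part of a net may belong to a kingdom only because it mentions a certain
eigenvariable. That part is copied along with the kingdom. The eigenvariable
is then instantiated in one of the copies, which is thereby set free, and
from its new position the free copy can duplicate the other one.

\subsection{Related work}

Two other extensions of expansion trees by cuts are known to be weakly
normalizing: the proof forests of Heijltjes \cite{Hei}, and the expansion
proofs of Hetzl and Weller \cite{HW}, reworked with Aschieri in \cite{AHW}.
Strong normalization is conjectured in each of these papers, and
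\cite{AHW} records that it is also unknown for Herbrand nets. Heijltjes
gives an infinite reduction for his basic rules. It passes through a
\emph{bridge}, a cut whose witness depends on its own eigenvariable, and so
does not take place among Herbrand nets. He modifies his rules to remove
bridges. The reductions of \cite{Hei,HW,AHW} differ from minimal reduction,
and we do not settle the conjectures made there.

Baaz and Hetzl \cite{BH} construct sequent proofs of polynomial length with
a non-elementary number of different Herbrand disjunctions as normal forms.
Hetzl and Stra{\ss}burger \cite{HS} show, for a class of proofs whose cut
formulae have at most one quantifier, that all non-erasing normal forms have
the same Herbrand disjunction. In the game model of Alcolei, Clairambault,
Hyland and Winskel \cite{ACHW}, a finite proof can denote an infinite
strategy. Corollary~\ref{cor:infinite} is a syntactic phenomenon of the same
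kind. Its construction develops McKinley's example of nonconfluence, from
which we take two ideas: a pair of cuts that pass witnesses to each other,
and a successor function that records the exchanges.

The positive result uses established methods. Boxes come from linear logic
\cite{Gir}, and were used to normalize classical proofs by Danos, Joinet and
Schellinx \cite{DJS}. The two rewrite rules of Section~\ref{sec:boxes} are
modelled on the structural $\lambda$-calculus of Accattoli and Kesner
\cite{AK}. Our contribution there is to obtain from these methods a
terminating reduction on Herbrand nets that carry no extra structure.

\section{Preliminary definitions}

The material in this section is from \cite{McK}.

\subsection{$\alpha\eps$-terms and Herbrand nets}

Formulae are prenex and in negation normal form. We write $\bar A$ for the
dual of $A$ and $P$ for a quantifier-free formula. The \emph{rank} of a
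formula is its number of quantifiers. Validity may be taken relative to a
fixed set of universal axioms; our counterexamples use none.

\emph{Expansion trees} $t$ and \emph{witnesses} $w$ are given by
\[
t ::= S \mid \alpha[a].t \mid (w_1+\dots+w_n), \qquad w ::= \eps[M].t .
\]
Here the \emph{leaf} $S$ is a nonempty finite set of \emph{indices}, $a$ is
an \emph{eigenvariable}, and $M$ is a first-order term, the \emph{term of}
$w$. The sum, called an \emph{expansion}, is nonempty, associative and
commutative. A leaf can have any quantifier-free type. The tree
$\alpha[a].t$ has type $\forall v.A$ if $t$ has type $A[v:=a]$. An expansion
has type $\exists v.A$ if, for each of its summands $\eps[M].t$, the tree
$t$ has type $A[v:=M]$. A \emph{cut} $t\bowtie s$ is an unordered pair of
trees of dual types, and its rank is the rank of these types.

An \emph{annotated sequent} is a finite forest of typed expansion trees and
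cuts, in which the eigenvariables are distinct and are not free in the type
of any non-cut root. The types of the non-cut roots make up its \emph{type}.
Its \emph{nodes} are the occurrences of subterms. We denote the node
$\alpha[a].t$ by $\alpha[a]$.

\begin{definition}
The \emph{dependency graph} of an annotated sequent $F$ has the nodes and
the indices of $F$ as vertices. There is an edge from each child to its
parent, and from each index to each leaf containing it. There is also an
edge, called a \emph{jump}, to $\alpha[a]$ from each witness whose term
contains $a$ and from each cut whose type contains $a$ free.

A \emph{switching graph} is obtained by keeping exactly one incoming edge at
each leaf, expansion and $\alpha$-node, and forgetting directions. $F$ is a
\emph{Herbrand net} if every switching graph is a tree and, for each index,
the disjunction of the types of the leaves containing it is valid.
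\end{definition}

\begin{figure}[t]
\noindent\hrulefill
\[
\frac{\vDash P_1\lor\dots\lor P_n}{\{i\}:P_1,\dots,\{i\}:P_n}\;i
\qquad
\frac{F,\ t:A[v:=a]}{F,\ \alpha[a].t:\forall v.A}\;\forall\mathrm R
\qquad
\frac{F,\ t:A[v:=M]}{F,\ (\eps[M].t):\exists v.A}\;\exists\mathrm R
\]
\[
\frac{F,\ t:\exists v.A,\ s:\exists v.A}{F,\ t+s:\exists v.A}\;\mathrm C_\exists
\qquad
\frac{F,\ S:P,\ S':P}{F,\ S\cup S':P}\;\mathrm{C_P}
\qquad
\frac{F,\ t:A\qquad G,\ s:\bar A}{F,\ G,\ t\bowtie s}\;\textsc{Cut}
\]
\noindent\hrulefill
\caption{The calculus $\LKH$}\label{fig:lkh}
\end{figure}

A derivation in the calculus of Figure~\ref{fig:lkh} is \emph{strict} if its
tautology rules have distinct indices, its $\forall\mathrm R$ rules have
distinct eigenvariables, and the following holds. Outside the derivation of
the premise of a $\forall\mathrm R$, its eigenvariable is free neither in
the type of a non-cut root nor in the term introduced by an
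$\exists\mathrm R$.\footnote{The last clause matters only for vacuous
quantifiers, and is not spelled out in \cite{McK}. The derivations built in
the sequentialization proof there satisfy it, because a witness or a cut is
removed only when it lies in the kingdom of no $\alpha$-node.}

\subsection{Subnets and minimal reduction}

A \emph{subnet} of a Herbrand net is a set $G$ of vertices which contains
the source of every edge into $G$, and which induces a connected subgraph of
every switching graph. A \emph{root} of $G$ is a node of $G$ with no parent
in $G$. The \emph{kingdom} $k(t)$ is the least subnet having $t$ as a root.
We call a subnet a \emph{box} for $\alpha[a]$ if $\alpha[a]$ is one of its
roots and all its other roots are witnesses or cuts.

There are three reductions. The first two are
\begin{align*}
\Prop:&\quad F,\ \{i\}\bowtie\{j\}\ \leadsto\ F[i:=j],\\
\Comm:&\quad F,\ \alpha[a].t\bowtie(\eps[M].s)\ \leadsto\ (F,\ t\bowtie s)[a:=M].
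\end{align*}
The third, \Dup, applies to a cut $\alpha[a].t\bowtie(s_0+s_1)$, where $s_0$
and $s_1$ are nonempty sums, together with a box $K$ for $\alpha[a]$. It
replaces $K$ by two copies $K_0,K_1$, in which the indices and the
eigenvariables bound in $K$ are renamed apart, as follows.
\begin{itemize}
\item Each cut of $K$ is replaced by its two copies.
\item Each witness that is a root of $K$ is replaced, in its expansion, by
  the sum of its two copies.
\item In each leaf outside $K$, each index of $K$ is replaced by its two
  copies.
\item The cut itself is replaced by $\alpha[a_0].t_0\bowtie(s_0)$ and
  $\alpha[a_1].t_1\bowtie(s_1)$.
\end{itemize}
\emph{Minimal reduction} consists of \Prop, \Comm, and \Dup\ with
$K=k(\alpha[a])$. Until Section~\ref{sec:boxes}, all reductions are minimal.
We identify nets that differ by a renaming of eigenvariables and indices.

\begin{theorem}[McKinley \cite{McK}]\label{thm:mck}\leavevmode
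\begin{enumerate}
\item The Herbrand nets are the conclusions of strict $\LKH$ derivations.
\item The dependency graph of a Herbrand net has no directed cycle.
\item Every node has a kingdom, and the kingdom of an $\alpha$-node is a box.
\item Minimal reduction takes Herbrand nets to Herbrand nets of the same
  type.
\item Every Herbrand net has a minimal reduction to a cut-free net.
\end{enumerate}
\end{theorem}

Our examples use a constant $\cc$, a unary function symbol $\su$ and a unary
predicate $p$. Reduction sees the matrix of a formula only through its free
variables, so we choose matrices that make validity obvious. Put
\[
\top(M_1,\dots,M_n)=\bigvee_{m=1}^n\bigl(p(M_m)\lor\bar p(M_m)\bigr),
\]
and let $\bot(M_1,\dots,M_n)$ be its dual. No quantifier in our examples is
vacuous.

\section{Minimal reduction is not strongly normalizing}\label{sec:rankone}

In this section each quantified cut is between $\forall v.\bot(v)$ and
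$\exists v.\top(v)$, and each quantifier-free cut is between $\bot(\cc)$ and
$\top(\cc)$. We abbreviate
\[
\Delta(a,S,M,m)\ =\ \alpha[a].S\bowtie(\eps[M].\{m\}+\eps[M].\{m\}).
\]
The counterexample is
\begin{equation}\label{eq:first}
\{0\}:\top(\cc),\quad
\alpha[z].\{0\}\bowtie(\eps[\cc].\{1\}),\quad
\Delta(x,\{0,1\},\cc,2),\quad
\Delta(g,\{0\},\cc,3),\quad
\Delta(h,\{0\},z,4).
\end{equation}
To derive it, begin with the tautology rule $0$, with conclusions
$\top(\cc),\bot(g),\bot(h),\bot(z),\bot(x)$. For $g$, $h$ and $z$, in this
order, apply $\forall\mathrm R$ and cut against the evident derivation of
the existential side. In the case of $z$, give the tautology rule $1$ an
extra conclusion $\bot(x)$. Contract the two copies of $\bot(x)$, and treat
$x$ in the same way. Thus \eqref{eq:first} is a Herbrand net.

\begin{example}
The kingdom of $\alpha[x]$ in \eqref{eq:first} contains the cuts on $z$ and
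$h$, but not the cut on $g$. Apply \Dup\ to the cut on $x$, then \Comm\ to
the two resulting cuts, then \Comm\ to one copy of the cut on $z$. The
result is
\begin{gather*}
\{0,0'\}:\top(\cc),\quad \{0\}\bowtie\{1\},\quad
\alpha[z'].\{0'\}\bowtie(\eps[\cc].\{1'\}),\quad
\{0,1\}\bowtie\{2\},\quad\{0',1'\}\bowtie\{2\},\\
\Delta(g,\{0,0'\},\cc,3),\quad\Delta(h,\{0\},\cc,4),\quad\Delta(h',\{0'\},z',4').
\end{gather*}
The variables $g,h,h'$ now play the parts of $x,g,h$. The rest of the
section shows that this repeats for ever.
\end{example}

\subsection{Towers}

\begin{definition}
A \emph{tower} is a collection of indices and cuts. It has two
\emph{halves}, and a set of its indices \emph{spans} it if the set meets
both halves.
\begin{itemize}
\item A tower of height $0$ consists of two indices $j,k$, which form its
  halves, and one cut. The cut is either $\{j\}\bowtie\{k\}$ or the
  \emph{live} cut $\alpha[z].\{j\}\bowtie(\eps[\cc].\{k\})$. The index $j$
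  is its \emph{base}.
\item A tower of height $n+1$ consists of two disjoint towers $T_0,T_1$ of
  height $n$, which are its halves, a further index $m$, and two cuts
  $S_0\bowtie\{m\}$ and $S_1\bowtie\{m\}$, where $S_e$ spans $T_e$. Its
  bases are those of $T_0$ and $T_1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:tower}
Let $T$ be a tower occurring in a Herbrand net. A subnet $G$ that contains a
leaf spanning $T$ contains all the vertices of $T$.
\end{lemma}
\begin{proof}
Fix a switching graph in which every $\alpha$-node keeps the edge from its
child. By induction on height, the vertices of a tower are connected in this
graph, and its two halves are joined by a path through the one or two cuts
added in the last step of its construction.

The subnet $G$ contains an index from each half of $T$. The switching graph
is a tree and $G$ is connected in it, so $G$ contains the path between these
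two indices. Hence $G$ contains the cuts added last, with their subtrees and
indices. At height $0$ this is all of $T$. At greater height it includes
leaves spanning $T_0$ and $T_1$, and we conclude by induction.
\end{proof}

\subsection{The infinite reduction}

\begin{definition}
A \emph{stage} of height $n$ is a Herbrand net made up of:
\begin{enumerate}
\item a tower $T$ of height $n$ with exactly one live cut
  $\alpha[z].\{j\}\bowtie(\eps[\cc].\{k\})$;
\item the leaf $B:\top(\cc)$, where $B$ is the set of bases of $T$;
\item the \emph{driver} $\Delta(x,S,\cc,m)$, where $S$ spans $T$;
\item the \emph{successor} $\Delta(g,\{j'\},\cc,m')$, where $j'$ is a base
  of $T$;
\item the \emph{reserve} $\Delta(h,\{j\},z,m'')$.
\end{enumerate}
The indices $m,m',m''$ are distinct and lie outside $T$.
\end{definition}

The net \eqref{eq:first} is a stage of height $0$.

\begin{lemma}\label{lem:kingdom}
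In a stage, the kingdom of $\alpha[x]$ is the set $K$ consisting of
$\alpha[x]$, its leaf $S$, the vertices of $T$, the nodes of the reserve,
and the index $m''$.
\end{lemma}
\begin{proof}
The set $K$ contains the source of every edge into it. Its complement has
three parts: the leaf $B$; the successor with its index $m'$; and the cut
node of the driver with its existential side and the index $m$. In any
switching graph, each part is joined to the remaining vertices by exactly
one edge. Deleting them therefore leaves a connected graph. So $K$ is a
subnet, and $\alpha[x]$ is a root of it.

Let $G$ be any subnet containing $\alpha[x]$. It contains $S$, and so it
contains $T$ by Lemma~\ref{lem:tower}. In particular it contains $j$ and
$\alpha[z]$. Because of their jumps to $\alpha[z]$, it contains both
witnesses of the reserve, and hence the index $m''$. In a switching graph
where $\alpha[z]$ keeps the edge from its child, the path from $m''$ to $j$
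passes through the cut node of the reserve. So $G$ contains that node, and
$K\subseteq G$.
\end{proof}

\begin{theorem}\label{thm:rankone}
The Herbrand net \eqref{eq:first}, which has four cuts of rank one, has an
infinite minimal reduction. The reduction uses only \Dup\ and \Comm. Each
\Dup\ acts on a cut with exactly two witnesses, and is followed at once by
\Comm\ on both resulting cuts.
\end{theorem}
\begin{proof}
We reduce a stage of height $n$ to a stage of height $n+1$. Apply \Dup\ to
the driver. By Lemma~\ref{lem:kingdom}, this produces two copies $T_0,T_1$
of the tower and two copies $\Delta(h_e,\{j_e\},z_e,m''_e)$ of the reserve.
The leaf $B$ becomes the set of bases of $T_0$ and $T_1$. The successor is
not copied, but its leaf becomes $\{j'_0,j'_1\}$.

The driver has become the two cuts
$\alpha[x_e].S_e\bowtie(\eps[\cc].\{m\})$. Two \Comm\ steps turn them into
$S_0\bowtie\{m\}$ and $S_1\bowtie\{m\}$. Together with $T_0$, $T_1$ and $m$,
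these form a tower of height $n+1$, which $\{j'_0,j'_1\}$ spans.

This tower has two live cuts. Apply \Comm\ to the one in $T_0$. It becomes
$\{j_0\}\bowtie\{k_0\}$, and the substitution of $\cc$ for $z_0$ turns the
first copy of the reserve into $\Delta(h_0,\{j_0\},\cc,m''_0)$. The result
is a Herbrand net by Theorem~\ref{thm:mck}(d). It is a stage of height
$n+1$: its driver is the old successor, its successor is the first copy of
the old reserve, and its reserve is the second copy.
\end{proof}

The rank cannot be lowered. If all cuts have rank zero, then only \Prop\
applies, and each step removes a cut.

\section{Innermost reduction is not strongly normalizing}\label{sec:innermost}

The reduction above copies quantified cuts, and one might hope to save the
conjecture by forbidding this. Call a step \emph{innermost} if the kingdom
of the cut it reduces contains no other cut. We show that innermost steps
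can also go on for ever. The idea is to store future cuts as witnesses of
one fixed cut, and to take them out one at a time.

\subsection{Plain nodes}

Let $D(t)$ be the set of vertices from which there is a directed path,
possibly empty, to $t$. Call $t$ \emph{plain} if $D(t)$ contains no cut and
all the leaves in $D(t)$ are the same singleton $\{i\}$. Call a reduction
step \emph{plain} if both children of the cut it reduces are plain.

\begin{lemma}\label{lem:plain}
If $t$ is plain then $k(t)=D(t)$. A plain step is innermost and copies no
cut.
\end{lemma}
\begin{proof}
The set $D(t)$ contains the source of every edge into it, and lies in every
subnet containing $t$. By Theorem~\ref{thm:mck}(b) it has $t$ as a root. In
a switching graph, every node keeps an incoming edge. Following such edges
backwards from a node of $D(t)$, we stay in $D(t)$ and must end at an index,
which can only be $i$. So $D(t)$ is a subnet, and is the kingdom of $t$. If
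$t$ and $s$ are plain, then $D(t)\cup D(s)\cup\{t\bowtie s\}$ is a subnet,
and $t\bowtie s$ is its only cut.
\end{proof}

\subsection{Cutting against a ladder}

A \emph{ladder} of length $\ell$ is a sum
\[
L_\ell(M,j)=\eps[M].\alpha[u_1].\{j\}+\eps[\su u_1].\alpha[u_2].\{j\}
+\dots+\eps[\su u_{\ell-1}].\alpha[u_\ell].\{j\}.
\]
Whenever we display a ladder in a net, it is understood that its
eigenvariables occur in no other witness term and in the type of no cut. A
ladder of length $0$ has no summands. We write $L(j)$ for the expansion
$(L_4(\cc,j))$.

A ladder offers a term, waits for a reply, and then offers the successor of
that reply. The next lemma computes the effect of cutting against one.
Consider a Herbrand net
\begin{equation}\label{eq:ladder}
G,\quad \alpha[a].E\bowtie L(j),\qquad\text{where }
E=(\eps[M_1].\{i\}+\dots+\eps[M_r].\{i\}),
\end{equation}
the node $\alpha[a]$ is plain, and $j$ occurs only in $L(j)$. Put
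$D=D(\alpha[a])$. Every root of $D$ other than $\alpha[a]$ has a jump into
$D$, and is therefore a witness occurring in $G$. Call these witnesses the
\emph{doors} of $D$.

Let $\theta$ range over the words of length at most $3$ in the letters
$1,\dots,r$. For each $\theta$, let $\rho_\theta$ rename the eigenvariables
bound in $D$, other than $a$, to fresh ones. Define terms $N_\theta$ and
substitutions $\varphi_\theta$ by recursion on $\theta$:
\[
N_\emptyset=\cc,\qquad
\varphi_\theta=\rho_\theta\cup[a:=N_\theta],\qquad
N_{\theta m}=\su(M_m\varphi_\theta).
\]

\begin{lemma}\label{lem:ladder}
The net \eqref{eq:ladder} reduces by plain steps to the net obtained from
$G$ by replacing each door $w$ with $\sum_\theta w\varphi_\theta$.
\end{lemma}
\begin{proof}
Let $\Theta$ be a prefix-closed set of words that omits at least one word.
Call $\theta$ \emph{pending} if $\theta\notin\Theta$ but all its proper
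prefixes are in $\Theta$. Let $H_\Theta$ be obtained from \eqref{eq:ladder}
as follows.
\begin{itemize}
\item Beside each door $w$, add the summands $w\varphi_\theta$ for
  $\theta\in\Theta$, with their leaves changed to $\{j\}$.
\item If $\Theta\neq\emptyset$, add $j$ to each leaf of $G$ outside $D$ that
  contains $i$.
\item Replace $L(j)$ by the sum $Q$ of the ladders
  $L_{4-|\theta|}(N_\theta,j)$, for $\theta$ pending.
\end{itemize}
Then $H_\emptyset$ is \eqref{eq:ladder}. None of the added terms contains a
variable bound in $D$. Hence $D(\alpha[a])$ is still $D$ in $H_\Theta$, and
$\alpha[a]$ is plain. The expansion $Q$ is plain too, since $D(Q)$ consists
of its own nodes and $j$.

Suppose we have reached $H_\Theta$. Choose a pending $\theta$, and put
$\ell=4-|\theta|$. Assume first that $Q$ has more than one summand. Use
\Dup\ to split off the first witness $\eps[N_\theta].\alpha[u].\{j\}$ of the
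ladder for $\theta$. By Lemma~\ref{lem:plain} this copies exactly $D$. Keep
the old names in the copy that is cut against the rest of $Q$. In the other
copy, use the names given by $\rho_\theta$ and a new index $i'$. Now apply
\Comm\ to the cut that was split off. Both steps are plain. They add
$w\varphi_\theta$ beside each door $w$, with leaves $\{i'\}$, and leave the
cut
\[
\alpha[u].\{j\}\bowtie
(\eps[M_1\varphi_\theta].\{i'\}+\dots+\eps[M_r\varphi_\theta].\{i'\}).
\]

Here $D(\alpha[u])$ consists of $\alpha[u]$, its leaf, the index $j$, and
the remainder $L_{\ell-1}(\su u,j)$ of the ladder. So both sides of this cut
are plain. By $r-1$ steps of \Dup\ we split it into $r$ cuts with one
witness each. Each has its own copy $j_m$ of $j$ and its own copy of the
remainder, and so has plain sides as before. Apply \Comm\ to each. The
copies of the remainder become the ladders
$L_{\ell-1}(\su(M_m\varphi_\theta),j_m)$, and the cuts become
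$\{j_m\}\bowtie\{i'\}$. Finally, $r$ steps of \Prop\ identify
$j_1,\dots,j_r$ and $i'$, and we call the resulting index $j$. We have
reached $H_{\Theta\cup\{\theta\}}$.

If $Q$ has only one summand, then $\ell=1$ and $\theta$ is the only word
outside $\Theta$. In this case omit the first \Dup, and use $D$ itself,
renamed by $\rho_\theta$, with $i'=i$. The same steps then remove the cut
altogether and identify $i$ with $j$. Calling this index $i$, we have the
net in the statement.
\end{proof}

\subsection{A net with one cut}

Let $A=\forall v_1.\exists v_2.\forall v_3.\top(v_1,v_2,v_3)$. Our second
counterexample is
\begin{equation}\label{eq:second}
(\eps[x].\{0\}):\exists v.\top(v),\qquad
\alpha[y].L(1)\bowtie(W_0+V_1+W_1+V_2+W_2),
\end{equation}
where the cut is between $A$ and $\bar A$, and, for $m=1,2$,
\begin{align*}
W_0&=\eps[\cc].\alpha[x].(\eps[g_1].\{0\}+\eps[g_2].\{0\}),\\
V_m&=\eps[x].\alpha[z_m].(\eps[\cc].\{0\}),\\
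W_m&=\eps[z_m].\alpha[g_m].(\eps[x].\{0\}).
\end{align*}
The tree $\alpha[y].L(1):A$ is derivable from one tautology rule. So are the
other two trees, taken together: first introduce the witnesses that stand
directly below leaves, then complete $W_1,W_2$, then $V_1,V_2$, and finally
$W_0$. A cut shows that \eqref{eq:second} is a Herbrand net.

Say that a term is \emph{over} the variable $a$ if it is $\su^k a$ for some
$k\ge0$. A witness is over $a$ if its term is.

\begin{definition}
A \emph{position} of height $n$ is a Herbrand net
\[
Z:\exists v.\top(v),\qquad \alpha[y].L(1)\bowtie R,\qquad
\alpha[x].E\bowtie L(2)
\]
with the following properties.
\begin{enumerate}
\item The first cut is between $A$ and $\bar A$, the type of the second is
  closed, and $y$ occurs in no witness term.
\item Every leaf of $Z$, $R$ and $E$ is $\{0\}$.
\item $Z$ has a summand with term $\su^k x$ for some $k\geq n$.
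\item $R$ contains two disjoint \emph{tokens}. A token is a pair of summands
  \[
  V=\eps[N].\alpha[z].E',\qquad W=\eps[z].\alpha[g].E''
  \]
  such that $N$ is over $x$, some summand of $E''$ is over $x$, and some
  summand of $E$ is over $g$.
\end{enumerate}
\end{definition}

To \emph{open} a summand $\eps[N].\alpha[a].E'$ of $R$ is to split it off by
\Dup\ and then apply \Comm\ to it. The kingdom of $\alpha[y]$ consists of
its own tree and the index $1$. So opening removes the summand from $R$, and
creates a cut $\alpha[a].E'\bowtie L(j)$, with $j$ fresh, whose type has the
same free variables as $N$. Opening $W_0$ in \eqref{eq:second} gives a
position of height $0$.

We shall use one observation repeatedly. A directed path can leave a tree
$L(j)$ only through its root, and must then reach the cut below it. In the
nets that we consider between openings and uses of Lemma~\ref{lem:ladder},
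all leaves outside these trees are $\{0\}$. Consequently a node $t$ outside
the trees $L(j)$ and $\alpha[y].L(1)$ is plain as soon as $D(t)$ contains no
cut. A cut of closed type has no outgoing edges at all. It follows that both
steps of an opening are plain if all cuts have closed type beforehand.

\begin{lemma}\label{lem:round}
A position of height $n$ reduces, by a nonempty sequence of plain steps, to
a position of height $n+1$.
\end{lemma}
\begin{proof}
Let the tokens be $(V_m,W_m)$ for $m=1,2$, with eigenvariables $z_m$ and
$g_m$. We proceed in three steps.

\emph{Freeing the first token.} Open $V_1$. The new cut has one jump, to
$\alpha[x]$, and the only edge out of $\alpha[x]$ leads to a cut of closed
type. So $D=D(\alpha[z_1])$ contains no cut, and $\alpha[z_1]$ is plain. For
the same reason, $D$ contains none of the nodes $\alpha[x]$, $E$, $R$, $Z$.

Following edges in turn, we see that $D$ does not contain the nodes $V_2$,
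$\alpha[z_2]$, $W_2$ or $\alpha[g_2]$. Nor does it contain the summands over
$x$ and over $g_2$ required of the second token, or the summand of $Z$
required by (c). On the other hand, $W_1$ is a door of $D$, and so is any
summand of $E$ over $g_1$.

Remove the new cut by Lemma~\ref{lem:ladder}. The second token and the
summand of $Z$ survive. Put $h=g_1\rho_\emptyset$. The expansion $R$ now
contains
\[
W_1\varphi_\emptyset=\eps[\cc].\alpha[h].E^*,
\]
where $E^*$ has a summand over $x$, and $E$ now has a summand over $h$.

\emph{Making it a cut.} Open $W_1\varphi_\emptyset$. This gives a cut
$\alpha[h].E^*\bowtie L(j)$ of closed type.

\emph{Copying the second token.} All three cuts now have closed type, so
$\alpha[x]$ is plain. The set $D(\alpha[x])$ contains none of $R$, $Z$,
$E^*$, $\alpha[h]$. Its doors include $V_2$, $W_2$, and the summands of
$E^*$ and of $Z$ that are over $x$. Number the terms of $E$ so that $M_1$ is
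over $h$ and $M_2$ is over $g_2$. Remove the cut $\alpha[x].E\bowtie L(2)$
by Lemma~\ref{lem:ladder}, and let $N_\theta,\rho_\theta,\varphi_\theta$
refer to this second use of the lemma.

The result has the form of a position, with $h$ in place of $x$ and the new
$E^*$ in place of $E$. Conditions (a) and (b) hold. Let $\theta$ be either
of the words $1$ and $11$. Since $h$ is not renamed, $N_\theta=\su M_1$,
which is over $h$. Thus $Z$ has a summand with term $\su^k\su M_1$, which
gives (c) for $n+1$.

Also, $V_2\varphi_\theta$ is over $h$, and the expansion inside
$W_2\varphi_\theta$ has a summand over $h$. The word $\theta2$ has length at
most $3$, and $N_{\theta2}=\su(M_2\rho_\theta)$ is over $g_2\rho_\theta$.
The summand of $E^*$ that was over $x$ therefore has a copy over
$g_2\rho_\theta$. Hence $(V_2\varphi_\theta,W_2\varphi_\theta)$ is a token.
The two choices of $\theta$ give (d).
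\end{proof}

\begin{theorem}\label{thm:innermost}
The Herbrand net \eqref{eq:second}, which has one cut, of rank three, has an
infinite minimal reduction in which every step is innermost and no cut is
ever copied.
\end{theorem}
\begin{proof}
Open $W_0$, and then iterate Lemma~\ref{lem:round}. All the steps are plain,
so Lemma~\ref{lem:plain} applies.
\end{proof}

\begin{corollary}\label{cor:infinite}
For every $n$, the net \eqref{eq:second} has a cut-free normal form
containing a witness term of depth at least $n$. In particular, its normal
forms give infinitely many different Herbrand disjunctions, even when these
are regarded as sets of instances.
\end{corollary}
\begin{proof}
Reduce to a position of height $n$, and from there to a cut-free net by
Theorem~\ref{thm:mck}(e). No reduction erases a summand of the root $Z$: it
can only copy the summand, or rename or substitute variables in its term. So
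the normal form has a witness whose term is an instance of $\su^k x$ with
$k\ge n$.
\end{proof}

\begin{remark}
Every \Dup\ in this reduction copies exactly $D(\alpha[a])$. Theorem
\ref{thm:innermost} therefore also holds for the reduction that copies only
dependent subforests, which is discussed and rejected in \cite{McK}. All the
structures in our sequence are Herbrand nets, so that reduction can diverge
without ever forming a bridge.
\end{remark}

\section{Copying enough: optimal boxes}\label{sec:boxes}

We now allow \Dup\ to copy boxes other than the kingdom. We first show that
reduction terminates if the boxes are read off a derivation which is reduced
along with the net. We then remove the need to keep the derivation.

\subsection{Commands}

We use a notation for derivations in which contraction is implicit and each
$\forall\mathrm R$ stands directly above the rule that uses its conclusion.
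Let $X,Y,\dots$ be \emph{names}, each typed by a formula that does not begin
with $\forall$.

\begin{definition}\label{def:commands}
\emph{Commands} $c$ and typed \emph{values} $V$ are given by
\[
c::= i\langle X_1,\dots,X_n\rangle \mid X\,\eps[M]\,V \mid V\bowtie V',
\qquad V::= X.c\mid\alpha[a].V,
\]
subject to the following conditions.
\begin{enumerate}
\item In $i\langle X_1,\dots,X_n\rangle$ the names are distinct, and have
  quantifier-free types whose disjunction is valid.
\item In $X\,\eps[M]\,V$, the types of $X$ and $V$ are $\exists v.A$ and
  $A[v:=M]$. In $V\bowtie V'$ the types are dual.
\item $X.c$ has the type of $X$. It binds $X$, which must occur free in $c$.
\item $\alpha[a].V$ binds $a$, and has type $\forall v.A$, where $V$ has
  type $A[v:=a]$. The variable $a$ is free neither in $\forall v.A$ nor in
  the type of any free name of $V$.
\item No index occurs twice. Bound names and variables are distinct, and do
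  not occur outside their scopes.
\end{enumerate}
A quantified cut is identified with its mirror image.
\end{definition}

A command $c$ determines a forest $\mathcal N(c)$. There is a node for each
$\alpha$, $\eps$ and $\bowtie$ in $c$, and one for each name, free or bound.
A name of existential type is an expansion. A name $X$ of quantifier-free
type is the leaf consisting of those $i$ for which $X$ occurs in
$i\langle\dots\rangle$. The node of the value $X.c$ is $X$. The node of
$\alpha[a].V$ is $\alpha[a]$, and its child is the node of $V$. The witness
in $X\,\eps[M]\,V$ has parent $X$, and its child is the node of $V$. The
children of $V\bowtie V'$ are the nodes of $V$ and $V'$. Thus the roots of
$\mathcal N(c)$ are the cuts and the free names. We define $\mathcal N(V)$
in the same way, with the node of $V$ as a further root.

For a net $F$, let $F^-$ be the result of deleting root $\alpha$-nodes until
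none is left. Their eigenvariables become free variables.

\begin{lemma}\label{lem:commands}\leavevmode
\begin{enumerate}
\item $\mathcal N(c)$ and $\mathcal N(V)$ are Herbrand nets.
\item For every Herbrand net $F$ there is a command $c$ with
  $\mathcal N(c)=F^-$.
\item Let $U=\alpha[a].V$ occur in $c$. The vertices of $\mathcal N(U)$,
  other than the free names of $U$, form a box for $\alpha[a]$ in
  $\mathcal N(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Read $i\langle\dots\rangle$ as a tautology rule and $\alpha[a]$ as
$\forall\mathrm R$. Read $X\,\eps[M]\,V$ as $\exists\mathrm R$, followed by
a contraction if $X$ is free in $V$. Read $V\bowtie V'$ as a cut, followed
by contractions on the names free in both values. The derivation is strict
by conditions (d) and (e) of Definition~\ref{def:commands}.

(b) We use induction on a strict derivation of $F$. A tautology rule gives
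$i\langle\dots\rangle$. A $\forall\mathrm R$ leaves the command unchanged. A
contraction identifies two free names, after which we delete any repetition
inside an $i\langle\dots\rangle$.

Suppose that an $\exists\mathrm R$ or a cut uses a root
$\alpha[a_1]\dots\alpha[a_k].t$ of a premise, where $k\ge0$ and $t$ is not
an $\alpha$-node. Let $c$ be the command for that premise, and let $Y$ be
the name of $t$ in it. Form the value $V=\alpha[a_1]\dots\alpha[a_k].Y.c$.
For $\exists\mathrm R$, take $X\,\eps[M]\,V$ with $X$ fresh. For a cut, take
$V\bowtie V'$, with $V'$ formed in the same way from the other premise.
Strictness gives conditions (d) and (e).

(c) By the scoping conditions, the vertices in question have the same
incoming edges in $\mathcal N(c)$ as in $\mathcal N(U)$, and these edges
come from vertices of the same set. A free name of $U$ has degree one in
every switching graph of $\mathcal N(U)$, so deleting the free names
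preserves connectedness. Apart from $\alpha[a]$, the roots that remain are
cuts, and witnesses whose parent was a free name.
\end{proof}

We call the box in (c) the box \emph{given by} $c$. It is also a box in any
net $F$ with $F^-=\mathcal N(c)$.

Commands have two reductions, which may be applied in any context. In both,
$U=\alpha[a].V$.
\begin{align*}
(\mathrm D)&\quad U\bowtie X.c\ \to\ U_0\bowtie X_0.(U_1\bowtie X_1.c'),\\
(\mathrm C)&\quad U\bowtie X.C[X\,\eps[M]\,V']\ \to\ C[\,V[a:=M]\bowtie V'\,].
\end{align*}
In (D), the command $c'$ comes from $c$ by changing each occurrence of $X$
to $X_0$ or $X_1$, using both. The values $U_0,U_1$ are copies of $U$ with
fresh indices and fresh bound names and variables. In (C), $C$ is a context
with one hole, and the displayed occurrence of $X$ is the only one.

\begin{lemma}\label{lem:simulate}
Rules \textup{(D)} and \textup{(C)} take commands to commands. Suppose that
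$\mathcal N(c)$ reduces to $F'$ by \Comm, or by \Dup\ with the box given by
$c$. Then $c\to c'$ for some $c'$ with $\mathcal N(c')=F'$.
\end{lemma}
\begin{proof}
Both rules preserve the set of free names of the redex. For (D), the
conditions of Definition~\ref{def:commands} are immediate. For (C), the
substitution does not change the types of the free names of $V$, and it
preserves validity. The variables of $M$ stay in scope. A variable bound in
$C$ does not occur in $U$, so moving $V$ into $C$ preserves condition (d).

The occurrences of $X$ are the summands of the existential side of the cut.
If there is just one, (C) performs \Comm, since all occurrences of $a$ are
in $V$. Otherwise any division of the summands into two nonempty sums gives
an instance of (D). This copies the vertices of the box but not the free
names of $U$. So a free name of existential type receives both copies of
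each of its witnesses in $U$, and a free name of quantifier-free type
receives both copies of each of its indices in $U$. This is \Dup.
\end{proof}

\subsection{A measure on commands}

We translate into the simply typed $\lambda$-calculus with base type $o$ and
constants $\star:o$ and $f:o\to o\to o$. Put
\[
|P|=o,\qquad|\forall v.A|=|\bar A|\to o,\qquad|\exists v.A|=(|A|\to o)\to o.
\]
These types depend only on the quantifier prefix. A name of type
$\exists v.A$ is read as a variable of type $|A|\to o$. For $\lambda$-terms
$m:|A|$ and $n:|\bar A|$, define $m\bullet n:o$ to be $f\,m\,n$ if $A$ is
quantifier-free, $m\,n$ if $A$ begins with $\exists$, and $n\,m$ if $A$
begins with $\forall$. Commands translate to terms of type $o$, and values
of type $A$ to terms of type $|A|$:
\begin{align*}
\sem{i\langle\dots\rangle}&=\star, &
\sem{X\,\eps[M]\,V}&=X\,\sem V, &
\sem{\alpha[a].V}&=\lambda n.\,\sem V\bullet n,
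\end{align*}
and
\begin{align*}
\sem{X.c}&=\sem c, & \sem{V\bowtie V'}&=f\,\sem V\,\sem{V'}
&&\text{for quantifier-free types},\\
\sem{X.c}&=\lambda X.\sem c, & \sem{U\bowtie X.c}&=\sem c[X:=\sem U]
&&\text{for $X$ of existential type}.
\end{align*}
The translation ignores first-order terms and indices. We need three of its
properties.
\begin{enumerate}
\item[(T1)] Every free name of existential type occurs free in the
  translation. This follows by induction, using
  Definition~\ref{def:commands}(c) in the case of a quantified cut.
\item[(T2)] The term $\sem c$ contains at least as many applications as $c$
  contains witnesses. This follows by induction, using (T1).
\item[(T3)] Replacing a subcommand by one with the same translation does not
  change the translation of the whole. If the translation of the subcommand
  takes one or more $\beta$-steps, then so does that of the whole. This
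  follows by induction on the context. When the subcommand lies in the value
  $U$ of a cut $U\bowtie X.c$, we use that $X$ occurs in $\sem c$, by (T1).
\end{enumerate}

Simply typed terms are strongly normalizing \cite{Tait}. Let $b(c)$ be the
length of a longest $\beta$-reduction from $\sem c$. Let $e(c)$ be the
number of applications in $\sem c$ minus the number of quantified cuts in
$c$. Each quantified cut has a witness of its own, so $e(c)\ge0$ by (T2).
Put $\mu(c)=(b(c),e(c))$, and order these pairs lexicographically.

\begin{proposition}\label{prop:measure}
If $c\to c'$ then $\mu(c')<\mu(c)$.
\end{proposition}
\begin{proof}
The two sides of (D) have the same translation, and the right side has more
quantified cuts. So (D) leaves $b$ unchanged and decreases $e$.

For (C), admit for a moment an extra command $U\cdot V'$, with translation
$\sem U\,\sem{V'}$. The name $X$ occurs only once, and $C$ binds no free
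name of $U$. Hence the translation of the redex is $\sem{C[U\cdot V']}$. Now
\[
\sem U\,\sem{V'}=(\lambda n.\,\sem V\bullet n)\,\sem{V'}
\ \to_\beta\ \sem V\bullet\sem{V'}.
\]
The last term equals $\sem{V[a:=M]\bowtie V'}$ if the type of $V$ is
quantifier-free, and reduces to it in one step otherwise. By (T3), the
translation of the whole command takes at least one $\beta$-step. So (C)
decreases $b$.
\end{proof}

\subsection{Strong normalization}

\begin{definition}
For a Herbrand net $F$, let $\mu(F)$ be the least value of $\mu(c)$ over the
commands $c$ with $\mathcal N(c)=F^-$. A box in $F$ is \emph{optimal} if it
is given by a command attaining this least value.
\end{definition}

By Lemma~\ref{lem:commands}, $\mu(F)$ is defined, and the universal side of
every quantified cut has an optimal box. Up to renaming there are only
finitely many commands with $\mathcal N(c)=F^-$, and $\mu(c)$ is computable.
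So the optimal boxes can be computed from $F$.

\begin{theorem}[Strong normalization]\label{thm:sn}
Consider the reduction consisting of \Comm, and of \Dup\ with optimal boxes.
\begin{enumerate}
\item It applies to every quantified cut of a Herbrand net, with any
  division of the witnesses in the case of \Dup, and gives a Herbrand net of
  the same type.
\item It has no infinite reduction sequence.
\item From any of its normal forms, every maximal sequence of \Prop\ steps
  is finite and ends in a cut-free Herbrand net of the same type.
\end{enumerate}
\end{theorem}
\begin{proof}
Every quantified cut has either one witness or several, and has an optimal
box, so some step applies to it. Let $F\leadsto F'$ be such a step. Choose a
command $c$ with $\mathcal N(c)=F^-$ and $\mu(c)=\mu(F)$; in the case of
\Dup, choose one that gives the box used. The step does not affect root
$\alpha$-nodes, so Lemma~\ref{lem:simulate} gives $c\to c'$ with
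$\mathcal N(c')=(F')^-$. The types of the non-cut roots have not changed. We
can therefore restore the deleted $\alpha$-nodes by $\forall\mathrm R$, and
$F'$ is a Herbrand net by Lemma~\ref{lem:commands}(a). This proves (a). By
Proposition~\ref{prop:measure},
\[
\mu(F')\le\mu(c')<\mu(c)=\mu(F),
\]
which proves (b).

By (a), a normal form has only quantifier-free cuts. If such a net has a cut
at all, take a topmost cut in a derivation of it. There is exactly one
tautology rule above each premise, so this cut has the form
$\{i\}\bowtie\{j\}$. Thus \Prop\ applies as long as any cut remains. Each
\Prop\ step removes one cut, and gives a Herbrand net of the same type by
Theorem~\ref{thm:mck}(d). This proves (c).
\end{proof}

\section{Conclusions and further work}

Minimal reduction is weakly but not strongly normalizing. The failure
appears at the lowest possible rank, it persists under innermost reduction,
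and it lets a single proof yield infinitely many Herbrand disjunctions.
Nevertheless the quantified cuts of a Herbrand net can be eliminated in any
order, provided that the subnet to be copied is sometimes larger than the
kingdom.

Two questions about the positive result remain. First, our definition of an
optimal box gives no efficient way to find one. In practice one would
sequentialize the net once and keep the command, which suffices by
Proposition~\ref{prop:measure}. It would be interesting to have a
terminating choice of boxes with a simple description in terms of the
dependency graph. Second, we do not know whether some choice of boxes
remains terminating when \Prop\ may be interleaved freely with the other
rules. A \Prop\ step can make two disjoint boxes share an index, and our
measure does not account for this.

Finally, the example of Section~\ref{sec:innermost} uses only the flow of
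terms between eigenvariables, and never needs a kingdom to be larger than
the set of dependent nodes. It is therefore a natural starting point for
testing the conjectures of \cite{Hei,AHW}.

\end{document}
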